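# A pointwise proof that positively curved shrinking Ricci solitons are compact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munteanu and Wang proved that a complete gradient shrinking Ricci soliton with nonnegative sectional curvature and positive Ricci curvature is compact. We prove this by applying the second derivative test to one explicit smooth function, built from the inverse of the Ricci tensor. The proof uses no volume estimate, no Hessian comparison and no weak derivatives.

## 1. Introduction

A *shrinker* is a complete connected Riemannian manifold $(M^n,g)$, $n\ge2$, with a smooth function $f$ such that
$$\operatorname{Ric}+\operatorname{Hess}f=\tfrac12 g .$$
We write $S$ for its scalar curvature.

**Theorem** (Munteanu–Wang [MW, Theorem 2]). *A shrinker with nonnegative sectional curvature and positive Ricci curvature is compact.*

No curvature bound or noncollapsing is assumed. Earlier, Perelman [P] had treated noncollapsed three-dimensional shrinkers with bounded positive curvature, and Naber [Na] four-dimensional shrinkers with bounded nonnegative curvature operator.

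### Previous proofs

We know of two proofs of the full theorem.

The proof of Munteanu and Wang has three stages.

1. A maximum principle in the barrier sense for the least Ricci eigenvalue, adapted from Chow–Lu–Yang [CLY], gives $\operatorname{Ric}\ge b/f$.
2. Integration along the gradient flow of $f$ gives $S\ge b\log f$.
3. This contradicts the Cao–Zhou bound [CZ] on the average of $S$, by Bishop–Gromov volume comparison.

The simplest previous proof known to us is the recent one of Shi and Xu [SX, §§2–3]. They pair the divergence-free tensor $e^{-f}\operatorname{Ric}$ with the Hessian of a Busemann function and integrate by parts. The final computation is brief, but it rests on three inputs.

1. Busemann functions are convex under nonnegative sectional curvature.
2. The resulting distributional Hessian is a nonnegative measure that can be tested against Lipschitz functions.
3. The integral $\int Se^{-f}$ is finite, by the quadratic growth of $f$ and volume comparison.

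Their variant [SX, Remark 2.3] replaces the Busemann function by a distance function. It uses the distributional Hessian comparison theorem across the cut locus [MMU].

### What is new

Normalize $f$ so that $S+|\nabla f|^2=f$, and put $h=f-\frac n2-1$. We show that on $\{h\ge1\}$ the smooth function
$$\boxed{\ \Psi=\frac{\langle \operatorname{Ric}^{-1}\nabla f,\nabla f\rangle}{h^2}+\frac2S+\frac{\log f}{n}\ }$$
is bounded by its maximum on $\{h=1\}$. Hence $f$ is bounded and $M$ is compact.

The reason is that the drift Laplacians of the three summands are at least
$$\frac2S,\qquad \frac4n-\frac2S,\qquad -\frac1n .$$
These add up to $3/n>0$, and each of the three inequalities survives multiplication by a cutoff with no error term.

The proof is simpler than the earlier ones in two respects. First, one maximum principle replaces the three stages of [MW]. Second, none of the three inputs of [SX] is needed. Only smooth objects are differentiated, and nothing is integrated over $M$. Apart from the standard local soliton identities, the argument uses the product rule, Cauchy–Schwarz, and the properness of $f$. Both earlier proofs use a quantitative form of this last fact, and we include its short proof.

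The inequality $\Delta_f\operatorname{Ric}\le\operatorname{Ric}$ and the use of weights like $1/f$ come from [MW] and [CLY]. The identity $\operatorname{div}(e^{-f}\operatorname{Ric})=0$, which [SX] use under an integral sign, is used here pointwise to bound a gradient term from below.

## 2. Standard facts

Assume the hypotheses of the theorem, so that $S>0$. We regard $\operatorname{Ric}$ both as a bilinear form and as an invertible endomorphism. Let $e_1,\dots,e_n$ be an orthonormal eigenbasis at the point under consideration, with eigenvalues $\lambda_k>0$. This basis is never differentiated. On functions and tensors put $\Delta_f=\Delta-\nabla_{\nabla f}$, where $\Delta=\operatorname{tr}\nabla^2$.

**Soliton identities.** After adding a constant to $f$, every shrinker satisfies the following local consequences of the Bianchi identities (see [H], [ELM], [PW]):
$$\operatorname{div}\operatorname{Ric}=\operatorname{Ric}(\nabla f),\qquad S+|\nabla f|^2=f, \tag{1}$$
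$$(\Delta_f\operatorname{Ric})(Y,Y)=\operatorname{Ric}(Y,Y)-2W(Y),\qquad W(Y):=\sum_k\lambda_k\,R(Y,e_k,e_k,Y). \tag{2}$$
Here $R(Y,e,e,Y)=K(Y,e)\,|Y\wedge e|^2$, and $K$ is the sectional curvature.

Our hypotheses give $W\ge0$. So (2) and its trace yield
$$\Delta_f\operatorname{Ric}\le\operatorname{Ric},\qquad \Delta_fS=S-2|\operatorname{Ric}|^2\le S-\tfrac2nS^2. \tag{3}$$
The soliton equation gives $\Delta f=\frac n2-S$, $\ \Delta\nabla f=-\operatorname{div}\operatorname{Ric}$, and $\nabla_{\nabla f}\nabla f=\frac12\nabla f-\operatorname{Ric}(\nabla f)$. Hence, by (1),
$$|\nabla f|^2<f,\qquad \Delta_ff=\tfrac n2-f,\qquad \Delta_f\nabla f=-\tfrac12\nabla f. \tag{4}$$

**A product rule.** Let $A$ be a field of symmetric endomorphisms and $X$ a vector field. Then
$$\Delta_f\langle AX,X\rangle=2\langle\Delta_f(AX),X\rangle-\langle(\Delta_fA)X,X\rangle+2\sum_k\langle A\nabla_kX,\nabla_kX\rangle. \tag{5}$$
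This Picone-type identity follows by expanding $\Delta_f\langle AX,X\rangle$ and $2\langle\Delta_f(AX),X\rangle$. The terms $4\sum_k\langle(\nabla_kA)\nabla_kX,X\rangle$ and $2\langle A\Delta_fX,X\rangle$ occur in both and cancel. The identity also holds when $A$ and $X$ are functions.

**Lemma** (Cao–Zhou [CZ]). *The sublevel sets of $f$ are compact.*

*Proof.* Fix $p\in M$. Let $\gamma:[0,L]\to M$ be a minimizing unit-speed geodesic from $p$ to $x$, with $L\ge2$. The second variation formula with the test function $\min\{t,1,L-t\}$, together with $\operatorname{Ric}\ge0$, gives
$$2(n-1)\ge\int_1^{L-1}\operatorname{Ric}(\gamma',\gamma')\,dt=\frac{L-2}2-(f\circ\gamma)'(L-1)+(f\circ\gamma)'(1).$$
By (4), $|\nabla f|\le\sqrt f$, so $\sqrt f$ is $\frac12$-Lipschitz. Therefore $L\le4n+2\sqrt{f(p)}+2\sqrt{f(x)}$. The sublevel sets are thus closed and bounded, and $M$ is complete. ∎

## 3. Proof of the theorem

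Recall that $h=f-\frac n2-1$, so $\Delta_fh=\Delta_f f=-(h+1)$. For $0<\varepsilon<1$ put
$$\zeta=1-\varepsilon h,\qquad D_\varepsilon=\{1\le h\le1/\varepsilon\}.$$
The set $D_\varepsilon$ is compact by the lemma. On it we have $\zeta\ge0$, $f\ge3$, and $\Delta_f\zeta=\varepsilon(h+1)\ge2\varepsilon$.

We claim that on $D_\varepsilon$,
$$\Delta_f\Big(\frac{\zeta^2}{h^2}\langle\operatorname{Ric}^{-1}\nabla f,\nabla f\rangle\Big)\ge\frac{2\zeta^2}S, \tag{a}$$
$$\Delta_f\Big(\frac{\zeta^2}S\Big)\ge\frac{2\zeta^2}n-\frac{\zeta^2}S, \tag{b}$$
$$\Delta_f\big(\zeta^2\log f\big)\ge-\zeta^2. \tag{c}$$

**Proof of (a).** Put
$$V=\frac\zeta h\nabla f=\Big(\frac1h-\varepsilon\Big)\nabla f,\qquad X=\operatorname{Ric}^{-1}V.$$
The function in (a) is $\operatorname{Ric}(X,X)$. By (4) and the soliton equation,
$$\begin{aligned}
\Delta_fV&=\Big(\frac{h+1}{h^2}+\frac{2|\nabla f|^2}{h^3}\Big)\nabla f-\frac2{h^2}\nabla_{\nabla f}\nabla f-\frac12V\\
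&=\frac12V+\Big(\varepsilon+\frac{2|\nabla f|^2}{h^3}\Big)\nabla f+\frac2{h^2}\operatorname{Ric}(\nabla f).
\end{aligned}$$
Both $\nabla f$ and $\operatorname{Ric}(\nabla f)$ have nonnegative inner product with $X=\frac\zeta h\operatorname{Ric}^{-1}\nabla f$. Hence, using (3),
$$2\langle\Delta_fV,X\rangle\ge\operatorname{Ric}(X,X)\ge(\Delta_f\operatorname{Ric})(X,X).$$
Now (5) with $A=\operatorname{Ric}$, followed by Cauchy–Schwarz for the inner product $\operatorname{Ric}$, gives
$$\Delta_f\big(\operatorname{Ric}(X,X)\big)\ge2\sum_k\operatorname{Ric}(\nabla_kX,\nabla_kX)\ge\frac2S\Big(\sum_k\operatorname{Ric}(\nabla_kX,e_k)\Big)^2.$$
To evaluate the last sum, take the divergence of $\operatorname{Ric}(X)=V$ and use (1):
$$\sum_k\operatorname{Ric}(\nabla_kX,e_k)=\operatorname{div}V-\langle\nabla f,V\rangle=-\frac\zeta h(h+1)-\frac{|\nabla f|^2}{h^2}\le-\zeta .$$
Since $\zeta\ge0$, this proves (a).

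**Proof of (b).** Apply (5) to the functions $A=S$ and $X=\zeta/S$. By $\Delta_f\zeta\ge0$ and (3),
$$\Delta_f\Big(\frac{\zeta^2}S\Big)\ge\frac{2\zeta}S\Delta_f\zeta-\frac{\zeta^2}{S^2}\Delta_fS\ge\frac{2\zeta^2}n-\frac{\zeta^2}S .$$

**Proof of (c).** By (4), $\Delta_f\log f=-1+\frac n{2f}-\frac{|\nabla f|^2}{f^2}\ge-1$. Also $\Delta_f(\zeta^2)\ge2\zeta\Delta_f\zeta\ge4\varepsilon\zeta$ and $\log f\ge1$. Hence
$$\Delta_f(\zeta^2\log f)\ge-\zeta^2-4\varepsilon\zeta\frac{|\nabla f|^2}f+4\varepsilon\zeta\ge-\zeta^2 .$$

**Conclusion.** Adding (a), (b), (c) with weights $1$, $2$, $\frac1n$ gives
$$\Delta_f(\zeta^2\Psi)\ge\frac3n\,\zeta^2>0\qquad\text{on }\{1<h<1/\varepsilon\}.$$
A smooth function $u$ has $\Delta_fu\le0$ at a local maximum. So $\zeta^2\Psi$ can attain its maximum over $D_\varepsilon$ only where $h=1$ or $h=1/\varepsilon$, and it vanishes where $h=1/\varepsilon$.

Let $C\ge0$ be an upper bound for $\Psi$ on the compact, possibly empty, set $\{h=1\}$. Then $\zeta^2\Psi\le C$ on $D_\varepsilon$, and $C$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$ at each fixed point gives
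$$\frac{\log f}n\le\Psi\le C\qquad\text{on }\{h\ge1\}.$$
Thus $f$ is bounded on $M$, and $M$ is compact by the lemma. ∎

## 4. Scope of the argument

This section is not needed for the theorem. Sectional curvature entered the proof only once, through $W(X)\ge0$ in (a). The same proof therefore gives the following statement.

**Proposition.** *A shrinker with $\operatorname{Ric}>0$ and $W(\operatorname{Ric}^{-1}\nabla f)\ge0$ everywhere is compact.*

For shrinkers with $\operatorname{Ric}>0$, this covers two other known compactness criteria.

**Kähler shrinkers with nonnegative bisectional curvature** (Ni [Ni]; see also [WZ], [SX]). Choose a Ricci eigenbasis of the form $e_\alpha,Je_\alpha$. Then
$$W(Y)=\sum_\alpha\lambda_\alpha\big(R(Y,e_\alpha,e_\alpha,Y)+R(Y,Je_\alpha,Je_\alpha,Y)\big).$$
Each bracket is a bisectional curvature, so $W\ge0$.

**Shrinkers with $n\ge4$ and $K(v,e)+K(v,e')\ge0$ for all orthonormal $v,e,e'$** (Li–Ni [LN], Wu–Wu [WW]). In [SX, §4] this case requires a separate analytic argument. Here it requires only linear algebra.

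For a unit vector $Y$, diagonalize $R(Y,\cdot,\cdot,Y)$ on $Y^\perp$, with orthonormal eigenvectors $u_i$ and eigenvalues $\mu_1\le\dots\le\mu_{n-1}$. Then $W(Y)=\sum_i\mu_i\operatorname{Ric}(u_i,u_i)$, which is nonnegative if $\mu_1\ge0$.

Suppose $\mu_1<0$. For $i\ge2$ we have $\mu_i\ge|\mu_1|$. Also $\operatorname{Ric}(u_i,u_i)\ge K(u_i,u_1)$, because the difference is a sum of $n-2\ge2$ numbers whose pairwise sums are nonnegative. Hence
$$W(Y)\ge|\mu_1|\Big(\sum_{i\ge2}K(u_i,u_1)-\operatorname{Ric}(u_1,u_1)\Big)=\mu_1^2>0 .$$

Like [MW], and unlike [SX], our argument uses identity (2) and the positivity of $\operatorname{Ric}$ at every point. It is specific to solitons, and it does not reprove the general principle of [SX] for divergence-free tensors that are positive definite at one point.
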